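# A short proof of the tame–feral dichotomy for an excluded induced minor or induced topological minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milanič and Pivač determined the graphs $H$ for which excluding $H$ as an induced minor, or as an induced topological minor, forces polynomially many minimal separators. Their proof rests on the theorem that graphs without large creatures and skinny ladders are tame. We give a short proof from first principles. If a graph has no induced subdivision of the house, then every minimal separator is dominated by at most two vertices on each side. If it has no butterfly induced minor, then three vertices on each side suffice. So these graphs have at most $n^4$ and $n^6$ minimal separators, respectively.

## 1. Introduction

Graphs are finite and simple. A *minimal separator* is an inclusion-minimal vertex set separating some fixed pair of nonadjacent vertices. A graph class is *tame* if its $n$-vertex members have at most polynomially many minimal separators. It is *feral* if, for some $c>1$, infinitely many of its members $G$ have at least $c^{|V(G)|}$ minimal separators.

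A graph $H$ is an *induced minor* of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. Equivalently, $G$ contains a *model* of $H$: disjoint nonempty connected *branch sets*, one for each vertex of $H$, with two sets joined by an edge exactly when the corresponding vertices are adjacent. The graph $H$ is an *induced topological minor* of $G$ if some subdivision of $H$ is an induced subgraph of $G$. Both relations are transitive, and the second implies the first.

We write $P_k$, $C_k$ and $K_k$ for the path, cycle and complete graph on $k$ vertices. We also use the following graphs:

- $2P_2$ consists of two disjoint edges.
- The *butterfly* is $2P_2$ plus a vertex adjacent to the other four.
- The *house* is $C_5$ with one chord.
- The *diamond* is $K_4$ minus an edge.
- The *paw* is a triangle with a pendant edge.

We prove the two dichotomy theorems of Milanič and Pivač [5].

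**Theorem 1.** *Let $\mathcal G$ be the class of graphs that do not contain $H$ as an induced minor. The following are equivalent.*

1. *$\mathcal G$ is tame.*
2. *$\mathcal G$ is not feral.*
3. *$H$ is an induced subgraph of the diamond, the butterfly, or the house.*
4. *$H$ is an induced minor of the butterfly or of the house.*

**Theorem 2.** *Let $\mathcal G$ be the class of graphs that do not contain $H$ as an induced topological minor. The following are equivalent.*

1. *$\mathcal G$ is tame.*
2. *$\mathcal G$ is not feral.*
3. *$H$ is an induced subgraph of $2P_2$, the diamond, or the house.*
4. *$H$ is an induced topological minor of $2P_2$ or of the house.*

### Previous work

The hard part is tameness. To my knowledge, the only previous proof is the one in [5]. It invokes the theorem of Gajarský et al. [3] that graphs with no $k$-creature and no $k$-skinny-ladder induced minor form a tame class. That theorem in turn uses several lemmas of Gartland and Lokshtanov [4], who had proved a quasi-polynomial bound.

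To verify the hypotheses for $k=3$, the proof in [5] uses a normal form for induced minor models, a three-terminal lemma from [1], and two case analyses of the resulting configurations. For $k=3$, the argument of [3] gives a polynomial of degree $59\cdot 72^5>10^{11}$.

### What is new

We replace all of these ingredients by a direct proof of the following stronger statement. A set $X$ *dominates* $S$ if every vertex of $S$ has a neighbour in $X$. A component of $G-S$ is *full* if it dominates $S$.

**Theorem 3.** *Let $S$ be a minimal separator of an $n$-vertex graph $G$, and let $A$ be a full component of $G-S$.*

*(a) If $G$ has no induced subdivision of the house, then some set of at most two vertices of $A$ dominates $S$, and $G$ has at most $n^4$ minimal separators.*

*(b) If $G$ has no butterfly induced minor, then some set of at most three vertices of $A$ dominates $S$, and $G$ has at most $n^6$ minimal separators.*

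Section 2 proves Theorem 3. Section 3 treats the feral cases, using the same two families as [5] but a shorter argument. Section 4 deduces Theorems 1 and 2. No outside result is used.

Two ideas are borrowed. Counting separators through small dominating sets appears in [2] and [4]. Our starting point, a minimal connected dominating set together with a private neighbour of a leaf of its spanning tree, is also the starting point of [3]. There it begins an induction. Here we compare the private neighbours of different leaves and find the forbidden graph directly.

## 2. The tame cases

If $S$ is a minimal set separating two given vertices, then the components of $G-S$ containing those vertices are full. Indeed, a vertex of $S$ with no neighbour in one of them could be dropped from $S$. So, given a full component $A$, we can fix another full component $B$. There are no edges between $A$ and $B$.

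Let $D\subseteq A$ be an inclusion-minimal nonempty connected set that dominates $S$, and let $T$ be a spanning tree of $G[D]$. If $|D|=1$, the domination claims in Theorem 3 hold, so assume $|D|\ge2$. For each leaf $u$ of $T$, the set $D\setminus\{u\}$ is nonempty and connected, so it does not dominate $S$. Hence:

> For each leaf $u$ of $T$, there is a vertex $s_u\in S$ whose only neighbour in $D$ is $u$.

Distinct leaves $u$ give distinct vertices $s_u$. We keep this notation in the next two lemmas.

### 2.1 The house

The house consists of two vertices joined by paths of lengths 1, 2 and 3. So three distinct, internally disjoint paths with the same ends form a subdivision of the house whenever one of them has at least four vertices. For vertices $p,q$ of a path $P$, we write $pPq$ for the subpath from $p$ to $q$.

**Lemma 4.** *If $G$ has no induced subdivision of the house, then $\{u,v\}$ dominates $S$ for any two distinct leaves $u,v$ of $T$.*

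*Proof.* Put $x=s_u$ and $y=s_v$, and suppose that $z\in S$ is adjacent to neither $u$ nor $v$. Then $z\ne x,y$. Choose shortest paths

- $P$ from $u$ to $v$ in $G[D]$;
- $Q$ from $x$ to $y$ in $G[B\cup\{x,y\}]$;
- $R_A$ in $G[D\cup\{z\}]$, from $z$ to the set of vertices with a neighbour on $P$;
- $R_B$ in $G[B\cup\{z\}]$, from $z$ to the set of vertices with a neighbour on $Q$.

These exist because $D$ and $B$ are connected and dominate $S$. Let $a$ and $b$ be the last vertices of $R_A$ and $R_B$; either may equal $z$.

Since the paths are shortest and there are no edges between $D$ and $B$, the union $R=R_A\cup R_B$ is an induced path from $a$ to $b$, disjoint from $P$ and $Q$. The only edges between $D$ and $B\cup\{x,y\}$ are $ux$ and $vy$. Therefore:

> $(\ast)$ The only edges between distinct paths among $P,Q,R$ are $ux$, $vy$, edges from $a$ to $P$, and edges from $b$ to $Q$.

Let $p$ be the first neighbour of $a$ on $P$, starting from $u$. The path $p\,aRz$ contains a neighbour $z'\in D$ of $z$. As $z'\ne u,v$, the six vertices $u,v,x,y,z,z'$ are distinct.

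*Case 1: $a$ has at least two neighbours on $P$.* Let $p'$ be the second one, and let $Q'$ be a shortest path from $x$ to $z$ in $G[B\cup\{x,z\}]$. Consider the three paths from $p$ to $a$
$$pa,\qquad pPp'\,a,\qquad pPu\,xQ'zRa .$$
Their union is induced, by $(\ast)$ and because $xu$ is the only edge between $Q'-z$ and $D$. The third path contains $u,x,z,z'$.

*Case 2: $a$ has exactly one neighbour on $P$, and $b$ has at least two on $Q$.* Exchanging $(u,x)$ with $(v,y)$ if necessary, assume $p\neq v$. Let $q,q'$ be the first two neighbours of $b$ on $Q$, starting from $x$. Consider the three paths from $q$ to $b$
$$qb,\qquad qQq'\,b,\qquad qQx\,uPp\,aRb .$$
Their union avoids $v$, so it is induced by $(\ast)$. The third path contains $u,x,z,z'$.

*Case 3: $a$ has exactly one neighbour on $P$, and $b$ has exactly one neighbour $q$ on $Q$.* By $(\ast)$, the union of the three paths
$$pPu\,xQq,\qquad pPv\,yQq,\qquad p\,aRb\,q$$
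is induced. It has at least six vertices, so one of the paths has at least four.

In each case we have found an induced subdivision of the house, a contradiction. $\square$

### 2.2 The butterfly

Suppose that four vertices induce $2P_2$ and are dominated by a connected set of other vertices. Contracting that set gives a butterfly induced minor. (This is the easy direction of a characterization by Dumas and Hilaire, reported in [5].)

**Lemma 5.** *If $G$ has no butterfly induced minor, then some set of at most three vertices of $D$ dominates $S$.*

*Proof.* Suppose not. Then $|D|\ge4$, so the neighbour in $T$ of a leaf is never a leaf. Contract $B$ to a single vertex $b$, and work in the resulting graph. It still has no butterfly induced minor, and the neighbourhood of $b$ is $S$.

*Step 1: for any two distinct leaves $u,v$ of $T$, at least one of $uv$ and $s_us_v$ is an edge.* Otherwise $\{u,s_u,v,s_v\}$ induces $2P_2$. Choose $z\in S$ adjacent to neither $u$ nor $v$. Then $(D\setminus\{u,v\})\cup\{z,b\}$ is connected, avoids these four vertices, and dominates them. This gives a butterfly, a contradiction.

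Thus any two leaves $u,v$ are joined by the path $uv$ or the path $u\,s_u\,s_v\,v$. Call such a path a *link*.

*Step 2.* Fix distinct leaves $u,v$, and let $t$ be the neighbour of $u$ in $T$. Choose $z\in S$ adjacent to none of $t,u,v$; in particular, $z\ne s_u,s_v$. The set $W=\{t,u,b,z\}$ induces $2P_2$, with edges $tu$ and $bz$, and $v\notin W$. From $v$ we can walk to each vertex of $W$ while avoiding the other three:

- To reach $t$, follow the path in $T$.
- To reach $u$, follow a link.
- To reach $b$, follow $v\,s_v\,b$.
- To reach $z$, take a neighbour $d\in D$ of $z$, so that $d\ne t,u$. Extend the path of $T$ from $t$ to $d$ until it ends at a leaf $w$; then $w\neq u$. Follow a link from $v$ to $w$ (stay at $v$ if $w=v$), then $T$ from $w$ to $d$, and then the edge $dz$.

Stop each walk at its first vertex in $W$. This shows that, after deleting $W$, the component containing $v$ dominates $W$. Again we get a butterfly, a contradiction. $\square$

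### 2.3 Counting

*Proof of Theorem 3.* Lemmas 4 and 5 give the domination claims. Put $c=2$ in case (a) and $c=3$ in case (b). Applying the domination claim to both $A$ and $B$, we obtain nonempty sets $X\subseteq A$ and $Y\subseteq B$, each of size at most $c$ and each dominating $S$.

Write $N(X)$ for the set of vertices with a neighbour in $X$. Since $S\subseteq N(X)\subseteq A\cup S$ and $S\subseteq N(Y)\subseteq B\cup S$, we have
$$S=N(X)\cap N(Y).$$
There are at most $n^c$ choices for each of $X$ and $Y$, and hence at most $n^{2c}$ minimal separators. $\square$

## 3. The feral cases

For $k\ge3$, start with $k$ disjoint edges $a_1b_1,\dots,a_kb_k$. The *prism* $\Pi_k$ is obtained by making each of $\{a_1,\dots,a_k\}$ and $\{b_1,\dots,b_k\}$ a clique. The *theta* $\Theta_k$ is obtained instead by adding a vertex $a$ adjacent to all $a_i$ and a vertex $b$ adjacent to all $b_i$.

In either graph, delete one end of each edge $a_ib_i$, using both sides at least once. What remains has two components, both full, so the deleted set is a minimal separator. This gives $2^k-2$ minimal separators on at most $2k+2$ vertices. Hence, as is well known, a class containing all prisms or all thetas is feral.

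**Lemma 6** (cf. [5]). *If $H$ is an induced minor of a prism and of a theta, then $H$ is the butterfly or an induced subgraph of $2P_2$, the diamond, or the house.*

*Proof.* We use that $P_4$, $C_4$ and the paw are induced subgraphs of the house.

Being covered by two cliques is preserved by vertex deletion and edge contraction. Since prisms have this property, $V(H)$ splits into two cliques. In particular, $H\neq C_5$ and $H$ has no independent set of size three.

Fix a model of $H$ in a theta. Call a vertex of $H$ a *hub* if its branch set contains $a$ or $b$, and let $H'$ be $H$ with the hubs deleted. Every other branch set lies within some pair $\{a_i,b_i\}$. So every vertex of $H'$ is adjacent to a hub, and every component of $H'$ has at most two vertices. Also, $H'$ has at most two components, since $H$ has no independent triple.

*Case 1: $a$ or $b$ lies in no branch set.* Deleting $a$ or $b$ from a theta leaves a tree, so $H$ is a forest. Its two cliques therefore have at most two vertices each, and at most one edge runs between them. Hence $H$ is an induced subgraph of $2P_2$ or $P_4$.

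*Case 2: $a$ and $b$ lie in the same branch set.* The unique hub is adjacent to all of $H'$, so $H$ is an induced subgraph of the butterfly. Every proper induced subgraph of the butterfly is an induced subgraph of $2P_2$ or the paw.

*Case 3: $a$ and $b$ lie in the branch sets of distinct hubs $\alpha$ and $\beta$.* A two-vertex component of $H'$ has branch sets $\{a_i\}$ and $\{b_i\}$ for some $i$. The only hub adjacent to $a_i$ is $\alpha$, and the only hub adjacent to $b_i$ is $\beta$.

Suppose there is such a component. Any other vertex $c$ of $H'$ is adjacent to $\beta$, since otherwise $\{c,a_i,\beta\}$ is independent. Likewise $c$ is adjacent to $\alpha$. So the other component of $H'$, if it exists, is a single common neighbour of the hubs. Depending on whether it exists and whether $\alpha\beta$ is an edge, $H$ is $P_4$, $C_4$, $C_5$ or the house. We have already excluded $C_5$.

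Otherwise $H'$ is edgeless and has at most two vertices. If $|V(H)|\le3$, then $H$ is an induced subgraph of the paw, as it has no independent triple. If $|V(H)|=4$, then each hub has a neighbour in $H'$, for the same reason. So $H$ has no isolated vertex, and it is neither $K_4$ nor the star $K_{1,3}$. The remaining four-vertex graphs are $2P_2$, $P_4$, $C_4$, the paw and the diamond. $\square$

## 4. Proof of Theorems 1 and 2

We prove both theorems together. The implication (1)⇒(2) is immediate.

**(2)⇒(3).** If $\mathcal G$ is not feral, it omits some prism and some theta. Both contain $H$ under the relevant relation, and hence as an induced minor. So Lemma 6 applies. This gives (3) in Theorem 1, because $2P_2$ is an induced subgraph of the butterfly.

For Theorem 2 we must also rule out the butterfly. A subdivision of the butterfly has two cycles with exactly one common vertex, whereas every cycle of a theta contains both $a$ and $b$. So no theta contains such a subdivision.

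**(3)⇒(4).** The house is a subdivision of the diamond, so it contains the diamond under both relations.

**(4)⇒(1).** By transitivity, we may assume that $H$ is one of the graphs named in (4).

If $H$ is the house, then in either theorem the graphs in $\mathcal G$ have no induced subdivision of the house, and Theorem 3(a) applies.

If $H$ is the butterfly in Theorem 1, then Theorem 3(b) applies.

Finally, let $H=2P_2$ in Theorem 2. In any model of the butterfly, the two edges not incident with the central vertex are realized by two edges that induce $2P_2$. So the graphs in $\mathcal G$ have no butterfly induced minor, and Theorem 3(b) applies again. $\square$

**Remark (sharpness).** The domination bounds in Theorem 3 are best possible. For (a), take $C_5$.

For (b), take a triangle $A=\{a_1,a_2,a_3\}$, a vertex $b$, and three paths $a_is_ib$. Dominating the minimal separator $\{s_1,s_2,s_3\}$ from $A$ requires all of $A$. Up to symmetry, the only induced $2P_2$ has edges $a_1a_2$ and $s_3b$. The other three vertices are pairwise nonadjacent and have degree at most three, so they cannot supply the central branch set of a butterfly. Hence this graph has no butterfly induced minor.

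We do not claim that the exponents 4 and 6 are optimal. They cannot be lowered below 2, since $C_n$ belongs to both classes and has $n(n-3)/2$ minimal separators.
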